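\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{{\mathbf C}}
\newcommand\RR{{\mathbf R}}
\newcommand\Bn{{\mathbf B^n}}
\newcommand\pBn{{\partial\Bn}}
\newcommand\td{\widetilde\Delta}
\newcommand\tn{\widetilde\nabla}
\newcommand\oz{\overline z}
\newcommand\bi{{\bar\imath}}
\newcommand\bj{{\bar\jmath}}
\newcommand\Mh{$M$-harmonic }
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\dv{\operatorname{div}}
\newcommand\FF[5]{{}_#1\!F_#2\Big(\begin{matrix}#3\\#4\end{matrix}\Big|#5\Big)}

\begin{document}

\title[Inverse mean value theorems]{Inverse mean value theorems for $M$-harmonic functions on the ball}
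\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By means of a divergence identity for the Bergman metric, we prove Serrin's symmetry theorem for the invariant Laplacian on the unit ball of $\CC^n$ for all circular domains, in every dimension and without assuming any regularity of the boundary. In particular, balls are the only smooth circular domains on which the solid and surface means of \Mh functions coincide. For domains that are not circular we obtain only local rigidity. We also answer in full a question of Bruna and D\'etraz, by showing that the volume mean value property characterizes balls among all open sets of finite invariant volume.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Let $\Bn$ be the unit ball of $\CC^n$, $n\ge1$, equipped with the K\"ahler metric whose potential is
\begin{equation}\label{phi}
\varphi(z)=\log\frac1{1-|z|^2}.
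\end{equation}
Up to a constant factor this is the Bergman metric, and it turns $\Bn$ into the complex hyperbolic space. Its volume element is $d\tau=(1-|z|^2)^{-n-1}\,dz$, and its Laplace--Beltrami operator is the \emph{invariant Laplacian}
$$ \td=4(1-|z|^2)\sum_{i,j=1}^n(\delta_{ij}-z_i\oz_j)\frac{\partial^2}{\partial z_i\partial\oz_j}. $$
The solutions of $\td f=0$ are the \emph{\Mh functions}; see \cite{Ru} or \cite{St}. We write $\tn$, $dS$ and $\partial_\nu$ for the gradient, the surface measure and the outer normal derivative in this metric.

If $\Omega=r\Bn$, $0<r<1$, and $f$ is \Mh on $\Omega$ and continuous on its closure, then
\begin{equation}\label{mv1}
\frac1{\tau(\Omega)}\int_\Omega f\,d\tau=\frac1{S(\partial\Omega)}\int_{\partial\Omega}f\,dS
\end{equation}
and
\begin{equation}\label{mv2}
\frac1{\tau(\Omega)}\int_\Omega f\,d\tau=f(0).
\end{equation}
For each of these two formulas one may ask whether any other $\Omega$ satisfies it. Of course, \eqref{mv1} holds also for the \emph{Bergman balls}, i.e.~the images of $r\Bn$ under biholomorphic self-maps of~$\Bn$.

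As in the Euclidean case \cite{PS}, a smoothly bounded $\Omega$ has the property \eqref{mv1} exactly when the overdetermined problem
\begin{equation}\label{serrin}
\td v=4n\quad\text{in }\Omega,\qquad v=0\quad\text{and}\quad|\tn v|=\text{const.}\quad\text{on }\partial\Omega
\end{equation}
has a solution. For the ordinary Laplacian, this happens only for balls. That is the theorem of Serrin \cite{Se}, proved by him with moving planes and by Weinberger \cite{We} with an integral identity. Garofalo and Lewis \cite{GL} later removed all regularity assumptions on the boundary. Moving planes work also in the real hyperbolic space \cite{Mo}, \cite{KP}, which takes care of \eqref{serrin} for $n=1$; for Weinberger's method in space forms, see \cite{CV}.

For $n\ge2$ both methods break down. The complex hyperbolic space has no totally geodesic real hypersurfaces to reflect in, and no conformal vector field to play the role of the dilations. For the related soap bubble problem, spheres have been characterized when the hypersurface is in addition Hopf \cite{Wa} or stable \cite{Ka}. For \eqref{serrin}, we have found no symmetry theorem in the literature when $n\ge2$.

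More is known about \eqref{mv2}. In Euclidean space it characterizes balls among open sets of finite volume, by a theorem of Kuran \cite{Ku}. Bruna and D\'etraz \cite{BD} proved the \Mh version for relatively compact domains, and asked whether relative compactness is needed. Recently Morav\'\i k and Youssfi \cite[Theorem~4.1]{MY} extended it to connected $\Omega$ of finite volume which satisfy two further integral conditions. One of these restricts the growth, as $|z|\to1$, of the integral of $|w-z|^{1-2n}$ over $w\in\Omega$.

In this paper we solve the first problem for circular domains and the second one in general. A set $\Omega\subset\Bn$ is \emph{circular} if $e^{i\theta}\Omega=\Omega$ for all real~$\theta$. This is a single one-parameter symmetry, whatever the dimension. All Reinhardt domains are circular, as are spherical shells and solid tori around the origin.

Our results are as follows.

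\begin{theorem*}[Theorem~\ref{PB}]
Let $n\ge1$, let $\Omega$ be a nonempty, circular, relatively compact open subset of~$\Bn$, and let $\kappa:[0,1)\to(0,\infty)$ be continuous and nondecreasing. Suppose that a real function $v\in C^2(\Omega)$ satisfies $\td v=4n$ and
$$ v(z)\to0,\qquad|\tn v(z)|-\kappa(|z|)\to0\qquad\text{as }z\to\partial\Omega. $$
Then $\Omega=r\Bn$ for some $0<r<1$, and $v(z)=\log\frac{1-r^2}{1-|z|^2}$.
\end{theorem*}

The problem \eqref{serrin} is the case of constant~$\kappa$. (For radial boundary data on rotationally symmetric manifolds, see \cite{GLS}.) Note that $\Omega$ need not be connected or star-shaped, need not contain the origin, and may have an arbitrary boundary.

\begin{corollary*}[Corollary~\ref{PC}]
The only relatively compact circular domains with smooth boundary which have the property \eqref{mv1} are the balls $r\Bn$.
\end{corollary*}

The proof rests on an identity, Theorem~\ref{PA}, which holds on every smooth domain. It is a counterpart of the identity of Magnanini and Poggesi \cite{MP} for the Euclidean torsion function. Two of its three terms are squared norms of tensors $D$ and~$E$, which are analogous to those in the work of Jerison and Lee \cite{JL} on the CR Yamabe equation. The third term is the real part of the square of a complex function, and this function is real when $\Omega$ is circular. We do not settle \eqref{serrin} for general domains. For these we show only that no other solutions lie near a Bergman ball (Proposition~\ref{PD}).

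For \eqref{mv2} we may allow any of the measures
$$ d\mu_\alpha(z):=(1-|z|^2)^\alpha\,dz,\qquad\alpha\ge-n-1, $$
which include $\tau=\mu_{-n-1}$ as well as the Lebesgue measure~$\mu_0$.

\begin{theorem*}[Theorem~\ref{PE}]
Let $\Omega\subset\Bn$ be an open set with $0\in\Omega$ and $\mu_\alpha(\Omega)<\infty$. If
$$ \int_\Omega f\,d\mu_\alpha=\mu_\alpha(\Omega)f(0) $$
for all $\mu_\alpha$-integrable \Mh functions $f$ on~$\Omega$, then $\Omega=r\Bn$ for some $0<r\le1$.

If $\partial\Omega\cap\Bn=\partial\overline\Omega\cap\Bn$, it is enough to use those $f$ which are \Mh in a neighborhood of $\overline\Omega\cap\Bn$.
\end{theorem*}

For $\alpha=-n-1$, the last sentence is the setting of \cite{MY}. Thus neither of the two integral conditions there is needed, nor is connectedness. The proof is a short comparison of potentials, of the kind familiar from the theory of quadrature domains \cite{Sa}, \cite{ASZ}, and it also gives a quantitative estimate.

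Section~\ref{sec2} collects the facts we need about the Bergman metric and its Green function. The integral identity is derived in Section~\ref{sec3} and applied to \eqref{serrin} in Section~\ref{sec4}. Section~\ref{sec5} deals with \eqref{mv2}, and Section~\ref{sec6} contains some comments on the case we leave open.

Throughout, $dz$ is the Lebesgue measure, ``smooth'' means $C^\infty$, and relative compactness is understood in~$\Bn$.

\section{Notation and preliminaries}\label{sec2}
The metric is $ds^2=\sum g_{i\bj}\,dz_i\,d\oz_j$, with $g_{i\bj}=\partial_i\partial_\bj\varphi$. We put $\square:=\frac14\td$. Subscripts on functions denote covariant derivatives, as do subscripts after a comma on tensors. They are taken in a unitary frame, and repeated indices are summed; thus $\square f=f_{i\bi}$. For $(1,0)$-forms $X=(X_i)$ and $Y=(Y_i)$ let
$$ (X,Y):=X_i\overline{Y_i},\qquad\dv X:=X_{i,\bi}. $$
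Then $\dv\partial f=\square f$ and
\begin{equation}\label{leib}
\dv(fX)=f\dv X+(X,\partial\overline f).
\end{equation}
For real $f_1,f_2$, the inner product of $\tn f_1$ and $\tn f_2$ equals $4\Re(\partial f_1,\partial f_2)$. If $\Omega$ is relatively compact and has a smooth defining function~$v$, negative inside, the divergence theorem reads
\begin{equation}\label{gauss}
\int_\Omega\dv X\,d\tau=\int_{\partial\Omega}(X,\partial v)\,\frac{dS}{|\tn v|}.
\end{equation}

In the coordinates $z_1,\dots,z_n$ the Christoffel symbols are $\Gamma^k_{ij}=\delta^k_i\,\partial_j\varphi+\delta^k_j\,\partial_i\varphi$. The $(2,0)$-part of the Hessian of $f$ therefore has the components
\begin{equation}\label{hess}
\partial_i\partial_jf-\partial_i\varphi\,\partial_jf-\partial_j\varphi\,\partial_if.
\end{equation}
Since $\partial_i\partial_j\varphi=\partial_i\varphi\,\partial_j\varphi$ by \eqref{phi}, we get
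\begin{equation}\label{pot}
\varphi_{i\bj}=\delta_{ij},\qquad\varphi_{ij}=-\varphi_i\varphi_j.
\end{equation}
In particular $\square\varphi=n$. Also $|\tn\varphi|=2|z|$. For any smooth $f$ we have the commutation rules
\begin{equation}\label{ricci}
f_{i\bj\bi}=(\square f)_\bj,\qquad f_{ji\bi}=(\square f)_j-(n+1)f_j.
\end{equation}
Indeed, by homogeneity it suffices to check these at the origin. There $g_{i\bj}=\delta_{ij}+O(|z|^2)$, which gives the first rule at once. The second follows upon applying $\partial_\bi$ to \eqref{hess} and summing over~$i$.

From the explicit form $(1-|z|^2)(\delta_{ij}-z_i\oz_j)$ of the inverse metric, we find for real $v$ that $(\partial\varphi,\partial v)=(1-|z|^2)\sum_j\oz_j\,\partial v/\partial\oz_j$. Hence
\begin{equation}\label{ims}
\Im(\partial\varphi,\partial v)=\frac{1-|z|^2}2\,\frac d{d\theta}v(e^{i\theta}z)\Big|_{\theta=0}.
\end{equation}

Let $\cH^{pq}$, $p,q\ge0$, be the spaces of bigraded spherical harmonics on~$\pBn$; their orthogonal sum is $L^2(\pBn)$ \cite[Chapter~12]{Ru}. By a result of Folland \cite{Fo}, for $\eta\in\cH^{pq}$ the function $t\zeta\mapsto R_{pq}(t)\eta(\zeta)$, $\zeta\in\pBn$, is \Mh on~$\Bn$, where
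$$ R_{pq}(t):=t^{p+q}\FF21{p,q}{p+q+n}{t^2}. $$
The last series has nonnegative coefficients, and it is identically $1$ if $pq=0$. Consequently,
\begin{equation}\label{logder}
\frac{tR_{pq}'(t)}{R_{pq}(t)}\ge p+q\qquad\text{for }0<t<1,\text{ with equality if }pq=0.
\end{equation}

Finally, let $\phi_z$ be the involutive automorphism of $\Bn$ which exchanges $z$ and~$0$. The Green function of $-\td$ with respect to $d\tau$ is
$$ G(z,w)=G(w,z)=g(|\phi_z(w)|),\qquad g(r):=\frac{\Gamma(n)}{2\pi^n}\int_r^1\frac{(1-t^2)^{n-1}}{t^{2n-1}}\,dt; $$
see \cite{St}. The function $g$ decreases strictly to $g(1)=0$. For $t\ne|z|$,
\begin{equation}\label{gmean}
\text{the mean value of $G(z,\cdot)$ over $\{|w|=t\}$ equals }g(\max(t,|z|)).
\end{equation}
For $t<|z|$ this is the mean value property. The other case follows because, by unitary invariance, the mean is symmetric in $t$ and~$|z|$.

If $0\le\rho\le1$ and $\int\rho\,d\tau<\infty$, then the potential
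\begin{equation}\label{gpot}
G\rho(z):=\int_\Bn G(z,w)\rho(w)\,d\tau(w)
\end{equation}
is continuous on $\Bn$ and tends to zero as $|z|\to1$. Indeed, with $\min(G,N)$ in the place of $G$ this follows by dominated convergence. By the invariance of~$\tau$, the error committed is at most $\int(g(|w|)-N)_+\,d\tau(w)$, which does not depend on $z$ and tends to zero as $N\to\infty$. Moreover, $\td G\rho=-\rho$ in the sense of distributions.

\section{An integral identity}\label{sec3}
Let $\Omega$ be a relatively compact open set with smooth boundary. Its \emph{torsion function} is the solution $v\in C^\infty(\overline\Omega)$ of
$$ \square v=n\quad\text{in }\Omega,\qquad v=0\quad\text{on }\partial\Omega. $$
By the maximum principle and the Hopf lemma, $v<0$ in $\Omega$ and $\partial_\nu v=|\tn v|>0$ on~$\partial\Omega$. Set
$$ D_{ij}:=v_{ij}+v_iv_j,\qquad E_{i\bj}:=v_{i\bj}-\delta_{ij},\qquad h:=v-\varphi,\qquad\sigma:=(\partial h,\partial v). $$
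Thus $D$ is symmetric, $E$ is Hermitian with zero trace, and $h$ is $M$-harmonic. By \eqref{pot}, both $D$ and $E$ vanish if $\Omega$ is a Bergman ball. We write $|D|^2=\sum|D_{ij}|^2$ and $|E|^2=\sum|E_{i\bj}|^2$.

\begin{theorem}\label{PA}
For any $n\ge1$ and any $\Omega$ as above,
\begin{equation}\label{main}
\int_\Omega\Big[(1-e^v)\big(e^v|D|^2+|E|^2\big)+e^{2v}\Re(\sigma^2)\Big]\,d\tau
=\frac1{16}\int_{\partial\Omega}|\tn v|^2\,\partial_\nu h\,dS.
\end{equation}
\end{theorem}

\begin{proof}
For brevity, write
$$ x:=e^v,\qquad Q:=(\partial v,\partial v),\qquad s:=(\partial\varphi,\partial v), $$
so that $\sigma=Q-s$. Introduce the $(1,0)$-forms
$$ X_i:=D_{ij}v_\bj,\qquad Y_i:=E_{i\bj}v_j,\qquad Z:=(Q-s-\overline s)\,\partial v+Q\,\partial\varphi. $$
We compute their divergences in turn.

Since $\square v$ is constant, the first rule in \eqref{ricci} gives $E_{i\bj,\bi}=0$. As $E$ has zero trace,
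\begin{equation}\label{divY}
\dv Y=E_{i\bj}v_{j\bi}=|E|^2.
\end{equation}
The second rule in \eqref{ricci} gives
$$ D_{ij,\bi}=-(n+1)v_j+nv_j+v_iv_{j\bi}=Y_j. $$
Together with $v_{\bj\bi}=\overline{D_{ij}}-v_\bi v_\bj$, this yields
\begin{equation}\label{divX}
\dv X=|D|^2+(Y,\partial v)-(X,\partial v).
\end{equation}
Now $\partial x=x\,\partial v$, so by \eqref{leib}, \eqref{divY} and \eqref{divX},
\begin{align*}
\dv[x(1-x)X]&=x(1-x)|D|^2+x(1-x)(Y,\partial v)-x^2(X,\partial v),\\
\dv[(1-x)Y]&=(1-x)|E|^2-x(Y,\partial v).
\end{align*}
Adding these, we obtain
\begin{equation}\label{half1}
\dv[(1-x)(xX+Y)]=(1-x)(x|D|^2+|E|^2)-x^2(X+Y,\partial v).
\end{equation}

We turn to~$Z$. Differentiating $Q=v_jv_\bj$ gives
\begin{equation}\label{dQ}
Q_i=v_{ij}v_\bj+v_{i\bj}v_j=X_i+Y_i+(1-Q)v_i.
\end{equation}
Differentiating $s=\varphi_iv_\bi$ and $\overline s=\varphi_\bi v_i$, and using \eqref{pot}, gives
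$$ s_j=-s\varphi_j+v_{j\bi}\varphi_i,\qquad(\overline s)_j=v_j+v_{ij}\varphi_\bi. $$
We multiply these by $v_\bj$ and take real parts. Since $v_{j\bi}\varphi_iv_\bj$ is the complex conjugate of $v_{i\bj}v_j\varphi_\bi$, comparison with the middle member of \eqref{dQ} shows that
\begin{equation}\label{ds}
\Re(\partial(s+\overline s),\partial v)=Q-\Re(s^2)+\Re(\partial Q,\partial\varphi).
\end{equation}
By \eqref{leib} and $\square v=\square\varphi=n$,
$$ \Re\dv Z=2n\Re\sigma+\Re(\partial Q,\partial v)-\Re(\partial(s+\overline s),\partial v)+\Re(\partial Q,\partial\varphi). $$
Inserting \eqref{dQ} and \eqref{ds}, this becomes
$$ \Re\dv Z=2n\Re\sigma+\Re(X+Y,\partial v)-Q^2+\Re(s^2). $$
On the other hand,
\begin{equation}\label{flux}
\Re(Z,\partial v)=Q^2-Q\Re s=Q\Re\sigma.
\end{equation}
Since $-Q^2+s^2+2(Q^2-Qs)=\sigma^2$, it follows that
\begin{equation}\label{half2}
\Re\dv(x^2Z)=x^2\Re\big[2n\sigma+(X+Y,\partial v)+\sigma^2\big].
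\end{equation}
Lastly, as $h$ is $M$-harmonic,
\begin{equation}\label{half3}
\dv[n(1-x^2)\,\partial h]=-2nx^2\sigma.
\end{equation}

Consider now the form
$$ J:=(1-x)(xX+Y)+x^2Z+n(1-x^2)\,\partial h. $$
By \eqref{half1}, \eqref{half2} and \eqref{half3}, $\Re\dv J$ is the integrand on the left-hand side of \eqref{main}. On $\partial\Omega$ we have $x=1$, so $J=Z$ there, and by \eqref{flux}
$$ \Re(J,\partial v)=Q\Re\sigma=\frac{|\tn v|^2}4\cdot\frac{|\tn v|\,\partial_\nu h}4. $$
An application of \eqref{gauss} finishes the proof.
\end{proof}

\begin{remark}
The natural analogue of Weinberger's auxiliary function is $P=e^v(Q-1)$. By \eqref{dQ} we have $\partial P=e^v(X+Y)$, whence
$$ \square P=e^v\big(|D|^2+|E|^2+2(Y,\partial v)\big). $$
For $n=1$, $E$ vanishes and $P$ is subharmonic. For $n\ge2$ the last term has no sign. In \eqref{half1} it has been absorbed with the help of \eqref{divY}. A similar integration by parts of the complex Hessian was used by Munteanu \cite{Mu} to estimate the bottom of the spectrum of K\"ahler manifolds. \qed
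\end{remark}

\section{Serrin's problem}\label{sec4}
\begin{theorem}\label{PB}
Let $n\ge1$, let $\Omega$ be a nonempty, circular, relatively compact open subset of~$\Bn$, and let $\kappa:[0,1)\to(0,\infty)$ be continuous and nondecreasing. Suppose that a real function $v\in C^2(\Omega)$ satisfies $\td v=4n$ and
\begin{equation}\label{bc}
v(z)\to0,\qquad|\tn v(z)|-\kappa(|z|)\to0\qquad\text{as }z\to\partial\Omega.
\end{equation}
Then $\Omega=r\Bn$ for some $0<r<1$, and $v(z)=\log\frac{1-r^2}{1-|z|^2}$.
\end{theorem}

\begin{proof}
By elliptic regularity $v$ is smooth, and by the maximum principle it is negative. For each $\theta$, the function $v(e^{i\theta}z)-v(z)$ is \Mh on $\Omega$ and tends to zero at the boundary, so it vanishes. In view of \eqref{ims}, the function
$$ \sigma=(\partial v,\partial v)-(\partial\varphi,\partial v) $$
is therefore real.

As in \cite{GL}, we exhaust $\Omega$ by sublevel sets. By Sard's theorem, we can let $\varepsilon\searrow0$ through numbers for which $-\varepsilon$ is a regular value of~$v$. The set $\Omega_\varepsilon:=\{v<-\varepsilon\}$ then has smooth boundary and compact closure in~$\Omega$. Its torsion function is $v+\varepsilon$. We put $h^\varepsilon:=v+\varepsilon-\varphi$, and note that the corresponding function $\sigma$ does not depend on~$\varepsilon$. Dropping the terms with $D$ and $E$ in Theorem~\ref{PA}, we get
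\begin{equation}\label{est}
0\le16\int_{\Omega_\varepsilon}e^{2v}\sigma^2\,d\tau\le\int_{\partial\Omega_\varepsilon}|\tn v|^2\,\partial_\nu h^\varepsilon\,dS.
\end{equation}

Since $v$ is bounded away from zero on compact subsets of~$\Omega$, the hypersurfaces $\partial\Omega_\varepsilon$ leave every such subset as $\varepsilon\searrow0$. Since $\partial\Omega$ is compact, \eqref{bc} thus implies that
$$ \sup_{\partial\Omega_\varepsilon}\big||\tn v|^2-\kappa(|z|)^2\big|\to0. $$
In particular, for small $\varepsilon$ we have $\frac12\kappa(0)\le|\tn v|\le C$ on $\partial\Omega_\varepsilon$, with $C$ independent of~$\varepsilon$. Hence $|\partial_\nu h^\varepsilon|\le C+2$ there, and
$$ \tfrac12\kappa(0)\,S(\partial\Omega_\varepsilon)\le\int_{\partial\Omega_\varepsilon}\partial_\nu v\,dS=4n\,\tau(\Omega_\varepsilon)\le4n\,\tau(\Omega). $$
It follows that the right-hand side of \eqref{est} equals
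\begin{equation}\label{rhs}
\int_{\partial\Omega_\varepsilon}\kappa(|z|)^2\,\partial_\nu h^\varepsilon\,dS+o(1).
\end{equation}

On $\partial\Omega_\varepsilon$ we have $h^\varepsilon=\log(1-|z|^2)$. So $\kappa(|z|)^2=F(h^\varepsilon)$ there, with a continuous nonincreasing function $F$ on~$\RR$. If $F$ is smooth, then the $M$-harmonicity of $h^\varepsilon$ gives
$$ \int_{\partial\Omega_\varepsilon}F(h^\varepsilon)\,\partial_\nu h^\varepsilon\,dS=\int_{\Omega_\varepsilon}F'(h^\varepsilon)\,|\tn h^\varepsilon|^2\,d\tau\le0. $$
By mollifying~$F$, the left-hand side is nonpositive in general. Thus the integral in \eqref{rhs} is at most zero. Letting $\varepsilon\searrow0$ in \eqref{est}, we conclude that $\sigma\equiv0$ on~$\Omega$.

Now $4\sigma=|\tn v|\,\partial_\nu h^\varepsilon$ on $\partial\Omega_\varepsilon$, so $\partial_\nu h^\varepsilon=0$ there, and
$$ \int_{\Omega_\varepsilon}|\tn h^\varepsilon|^2\,d\tau=\int_{\partial\Omega_\varepsilon}h^\varepsilon\,\partial_\nu h^\varepsilon\,dS=0. $$
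Hence on each component $\Omega'$ of $\Omega$ we have $v=\varphi-c$ with a constant~$c$. This means that $\varphi<c$ on $\Omega'$ and $\varphi=c$ on~$\partial\Omega'$. So $\Omega'$ is a nonempty, open and relatively closed subset of the ball $\{\varphi<c\}$, and must coincide with it. In particular every component contains the origin, so there is only one. Writing $c=-\log(1-r^2)$, we obtain the assertion.
\end{proof}

\begin{corollary}\label{PC}
Let $\Omega$ be a nonempty, circular, relatively compact open set with smooth boundary. If \eqref{mv1} holds for all $f\in C^\infty(\overline\Omega)$ which are \Mh on~$\Omega$, then $\Omega=r\Bn$ for some $0<r<1$.
\end{corollary}

\begin{proof}
Let $v$ be the torsion function of~$\Omega$. By Green's formula and \eqref{mv1},
$$ \int_{\partial\Omega}f\,|\tn v|\,dS=4n\int_\Omega f\,d\tau=\frac{4n\,\tau(\Omega)}{S(\partial\Omega)}\int_{\partial\Omega}f\,dS. $$
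Any smooth function on $\partial\Omega$ is the boundary value of such an~$f$. Thus $|\tn v|$ is a positive constant on $\partial\Omega$, and Theorem~\ref{PB} applies.
\end{proof}

For domains without symmetry we have the following local result. Fix $0<\gamma<1$. For $\psi\in C^{2,\gamma}(\pBn)$ with values in $(0,1)$, let
$$ \Omega(\psi):=\{t\zeta:\zeta\in\pBn,\ 0\le t<\psi(\zeta)\}. $$

\begin{proposition}\label{PD}
For each $0<r<1$ there is $\delta>0$ with the following property: if $\|\psi-r\|_{C^{2,\gamma}}<\delta$ and \eqref{serrin} is solvable on $\Omega(\psi)$, then $\Omega(\psi)$ is a Bergman ball.
\end{proposition}

\begin{proof}
Let $v_\psi$ be the torsion function of $\Omega(\psi)$, and set $\cF(\psi)(\zeta):=|\tn v_\psi|(\psi(\zeta)\zeta)$. Transplanting the Dirichlet problem to $r\Bn$ and using Schauder theory \cite[Chapter~6]{GT}, we see that $\cF$ is a smooth map from a neighborhood of the constant $r$ in $C^{2,\gamma}(\pBn)$ into $C^{1,\gamma}(\pBn)$. For constants $\varrho$ we have $\cF(\varrho)=2\varrho$.

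The derivative $\dot v$ of $v_{\varrho+\epsilon\eta}$ at $\epsilon=0$ is \Mh on $\varrho\Bn$, with boundary values $-2\varrho\eta/(1-\varrho^2)$. The tangential part of the gradient does not contribute to $|\tn v|$ to first order. Therefore $\cF'(\varrho)\eta=2\eta+(1-\varrho^2)\,\partial_t\dot v(t\zeta)|_{t=\varrho}$, and so
$$ \cF'(\varrho)\eta=2\Big(1-\frac{\varrho R_{pq}'(\varrho)}{R_{pq}(\varrho)}\Big)\eta\qquad\text{for }\eta\in\cH^{pq}. $$
By \eqref{logder}, the kernel of $\cF'(\varrho)$ is $\cH^{10}\oplus\cH^{01}$. The operator $\cF'(\varrho)$ differs from a nonzero multiple of the Dirichlet-to-Neumann map by a compact operator, so it is Fredholm. Hence there is $C$ such that
\begin{equation}\label{coer}
\|\eta\|_{C^{2,\gamma}}\le C\|\cF'(\varrho)\eta\|_{C^{1,\gamma}}\qquad\text{if }\eta\perp\cH^{10}\oplus\cH^{01}.
\end{equation}
This holds first for $\varrho=r$, and then by continuity for all $\varrho$ near~$r$.

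For small $a\in\Bn$, the automorphism $z\mapsto\phi_a(-z)$ takes $\Omega(\psi)$ onto a domain $\Omega(\psi_a)$, and $\|\psi_a-r\|_{C^{2,\gamma}}\to0$ as $|a|+\delta\to0$. Consider the continuous map which assigns to $a$ the mean value of $\psi_a(\zeta)\zeta$ over~$\pBn$. If $\psi\equiv r$, then $\psi_a(\zeta)=r+(1-r^2)\Re\sum_ja_j\overline\zeta_j+O(|a|^2)$, so this map is a local diffeomorphism fixing the origin. By stability of the degree, for small $\delta$ it still has a zero, and this zero can be taken arbitrarily small.

Since \eqref{serrin} is invariant under automorphisms, we may thus assume that $\psi\perp\cH^{10}\oplus\cH^{01}$. Denote the constant $\cF(\psi)$ by $2\varrho$, and put $\eta:=\psi-\varrho$. Then $|\varrho-r|$ and $\|\eta\|_{C^{2,\gamma}}$ are small, and $\cF(\varrho+\eta)=\cF(\varrho)$. Taylor's formula and \eqref{coer} give $\|\eta\|_{C^{2,\gamma}}\le C'\|\eta\|_{C^{2,\gamma}}^2$. For $\delta$ small enough, this forces $\eta=0$.
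\end{proof}

\section{The volume mean value property}\label{sec5}
\begin{theorem}\label{PE}
Let $n\ge1$ and $\alpha\ge-n-1$, and let $\Omega\subset\Bn$ be an open set with $0\in\Omega$ and $\mu_\alpha(\Omega)<\infty$. Assume one of the following:
\begin{itemize}
\item[(a)] the equality
\begin{equation}\label{mv3}
\int_\Omega f\,d\mu_\alpha=\mu_\alpha(\Omega)f(0)
\end{equation}
holds for all $f\in L^1(\Omega,d\mu_\alpha)$ which are \Mh on~$\Omega$;
\item[(b)] $\partial\Omega\cap\Bn=\partial\overline\Omega\cap\Bn$, and \eqref{mv3} holds for all $f\in L^1(\Omega,d\mu_\alpha)$ which are \Mh in a neighborhood of $\overline\Omega\cap\Bn$.
\end{itemize}
Then $\Omega=r\Bn$ for some $0<r\le1$.
\end{theorem}

\begin{proof}
Let $m:=\mu_\alpha(\Omega)$, and choose $0<r\le1$ so that $B:=r\Bn$ also has measure~$m$. We have $d\mu_\alpha=\rho\,d\tau$, where $\rho=(1-|z|^2)^{\alpha+n+1}\le1$. Consider the potentials \eqref{gpot}
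$$ U:=G(\rho\chi_\Omega),\qquad V:=G(\rho\chi_B). $$
Both are continuous on $\Bn$ and tend to zero at~$\pBn$.

We first note that
\begin{equation}\label{Uout}
U(z)=m\,g(|z|)\qquad\text{for }z\in\Bn\setminus\Omega.
\end{equation}
In case (a), this is \eqref{mv3} for $f=G(z,\cdot)$. In case (b), the same choice gives \eqref{Uout} for $z\in\Bn\setminus\overline\Omega$. By hypothesis such points are dense in $\Bn\setminus\Omega$, and \eqref{Uout} follows by continuity. Next, by \eqref{gmean},
\begin{equation}\label{Vout}
V(z)\le m\,g(|z|)\qquad\text{for }z\ne0,\text{ with strict inequality if }|z|<r.
\end{equation}

Thus $V-U\le0$ on $\Bn\setminus\Omega$. On $\Omega$ we have
$$ \td(V-U)=\rho(1-\chi_B)\ge0 $$
in the sense of distributions. Since $V-U$ is continuous and tends to zero at~$\pBn$, the maximum principle shows that $V\le U$ on all of~$\Bn$. On the other hand, $B$ and $\Omega$ have the same measure, so
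\begin{equation}\label{bath}
\begin{aligned}
V(0)-U(0)&=\int_\Bn\big(g(|w|)-g(r)\big)(\chi_B-\chi_\Omega)(w)\,d\mu_\alpha(w)\\
&=\int_{B\triangle\Omega}\big|g(|w|)-g(r)\big|\,d\mu_\alpha(w).
\end{aligned}
\end{equation}
The last integrand is positive off the sphere $|w|=r$. Hence the symmetric difference $B\triangle\Omega$ has measure zero. As $\Omega$ is open, it follows that $\Omega\subset B$; moreover, $U=V$. A point of $B\setminus\Omega$ would now satisfy both \eqref{Uout} and the strict inequality in \eqref{Vout}, which is impossible. So $\Omega=B$.
\end{proof}

\begin{remark}
The same argument is quantitative. Suppose that, for some $\delta\ge0$, we know only that
$$ \mu_\alpha(\Omega)f(0)\le(1+\delta)\int_\Omega f\,d\mu_\alpha $$
for all positive \Mh functions $f$ on~$\Omega$. Then $V-(1+\delta)U$ is nonpositive off $\Omega$ and subharmonic on~$\Omega$, so $V(0)\le(1+\delta)U(0)$. Since $U(0)\le V(0)$, \eqref{bath} gives
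$$ \int_{B\triangle\Omega}\big|g(|w|)-g(r)\big|\,d\mu_\alpha(w)\le\delta\int_Bg(|w|)\,d\mu_\alpha(w). $$
For $\delta=0$, this shows that one half of \eqref{mv3}, for positive $f$ only, already determines $\Omega$ up to a null set. \qed
\end{remark}

\section{Concluding remarks}\label{sec6}
\subsection{Other circles of rotations}
The proof of Theorem~\ref{PA} uses nothing about $\varphi$ except \eqref{pot}. By \eqref{hess}, these equations are satisfied on $\{z_1\ne0\}$ also by
$$ \varphi^*(z):=\log\frac{|z_1|^2}{1-|z|^2}. $$
A computation as for \eqref{ims} shows that $(\partial\varphi^*,\partial v)=(1-|z|^2)\,z_1^{-1}\,\partial v/\partial\oz_1$. This is real if $v$ is invariant under the rotations $z_1\mapsto e^{i\theta}z_1$.

Suppose that a smooth, relatively compact domain $\Omega$ is invariant under these rotations, that its closure misses the hyperplane $z_1=0$, and that \eqref{serrin} is solvable on it. With $h=v-\varphi^*$, the right-hand side of \eqref{main} is a multiple of $\int_{\partial\Omega}\partial_\nu h\,dS=0$. Hence $\sigma\equiv0$, and $h$ is constant as before. This is impossible, because $v$ has a minimum in $\Omega$ while $\varphi^*$ has no critical points. So no such ring-shaped domain exists.

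\subsection{General domains}
For a solution of \eqref{serrin} the right-hand side of \eqref{main} always vanishes. To remove the symmetry assumption by our method, one would therefore need a lower bound for the real part of $\int_\Omega e^{2v}\sigma^2\,d\tau$.

This integral has another form. We have $(\overline\sigma)_j=Y_j+D_{ij}h_\bi-\overline\sigma v_j$. Applying \eqref{gauss} to the form with components
$$ \tfrac12(1-e^v)^2E_{i\bj}h_j+e^v(1-e^v)\sigma h_i, $$
which vanishes on $\partial\Omega$, we obtain
$$ \int_\Omega e^{2v}\sigma^2\,d\tau=\frac12\int_\Omega(1-e^v)^2|E|^2\,d\tau+\int_\Omega e^v(1-e^v)\,\overline{D_{ij}}\,h_ih_j\,d\tau. $$
Thus the only term in \eqref{main} without a sign is the last one, which is of third order in the deviation $h$ from the radial solution. We have not been able to control it for an arbitrary~$\Omega$. We expect that, for every $n\ge2$, the Bergman balls are the only relatively compact domains on which \eqref{serrin} is solvable.

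\end{document}
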